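\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{stmaryrd}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{assumption*}{Assumption}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\pow}[1]{\llbracket #1\rrbracket}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Supercongruences from Hecke operators of negative weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Expand a modular form of weight $k=1$ or $2$ as a power series $F(t)$ in a Hauptmodul $t(q)$.
Under suitable hypotheses Beukers proved that $F(t(q))/F(t(q^p))$ is congruent modulo $p^{k+1}$
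to the sum of the first $p$ terms of $F$. This accounts for a large number of supercongruences.

We give a short proof, for both weights at once, which does not use the modular equation of the
quotient. It rests on the fact that in weight $-k$ the normalized Hecke operator acts
as $q\mapsto q^p$ modulo $p^{k+1}$.
\end{abstract}

\maketitle

\section{Introduction}
We begin with a small computation for the Legendre family. The series
$F(t)=\sum_{n\ge0}\binom{2n}{n}^2t^n$ has the classical parametrization $F(t(q))=\Theta(q)$, where
$$
t(q)=q\prod_{n\ge1}\frac{(1+q^{2n})^{16}}{(1+q^n)^8},\qquad
\Theta(q)=\sum_{x,y\in\Z}q^{x^2+y^2}.
$$
Write $1/\Theta=\sum a_nq^n=1-4q+12q^2-32q^3+\cdots$. This is a modular form of weight $-1$ with a
pole at one cusp. If we apply the fifth Hecke operator and multiply by $\Theta$, we get a
polynomial in $t$, namely
$$
\Theta(q)\Bigl(\sum_{n\ge0}a_nq^{5n}+25\sum_{n\ge0}a_{5n}q^n\Bigr)=26-4096\,t+65536\,t^2.
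$$
Modulo $25$ the left side is $\Theta(q)/\Theta(q^5)$, and the right side agrees with
$1+4t+36t^2+400t^3+4900t^4$, the sum of the first five terms of $F$. This congruence is an
instance of the main theorem of Beukers \cite{Be}. Our aim is to prove the whole theorem
in this way.

Here is the setting of \cite{Be}, with its two weights combined. We write $\HH$ for the upper half
plane and $q=e^{2\pi i\tau}$, and we regard modular forms as functions of either $\tau$ or $q$.

\begin{assumption*}
Either $k=1$, $\Gamma=\Gamma_0(N)$ and $\chi$ is an odd quadratic character modulo $N$,
or $k=2$, $\Gamma$ is an Atkin--Lehner extension of $\Gamma_0(N)$, possibly trivial, and $\chi$ is
a character of $\Gamma/\Gamma_0(N)$. Furthermore:
\begin{enumerate}
\item $t\in q+q^2\Z\pow q$ is a Hauptmodul for $\Gamma$. We call its pole $P$.
\item $\Theta\in1+q\Z\pow q$ is a holomorphic modular form for $\Gamma$ of weight $k$ and
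character $\chi$.
\item The only zero of $\Theta$ is $P$, and its order $r$ is at most $1$.
\end{enumerate}
\end{assumption*}

The order is normalized so that $1/t$ has order $1$ at $P$; thus $r$ may be a fraction.
Since $\Z\pow q=\Z\pow t$, we have $\Theta=F(t)$ with $F\in\Z\pow t$. For a prime $p$ let $F_p$
be the part of $F$ of degree less than $p$, and put $t^\sigma=t(q^p)$. An \emph{$\eta$-product}
is a function $\prod_{m|N}\eta(m\tau)^{e_m}$ with $e_m\in\Z$.

\begin{theorem}[{Beukers \cite[Theorems 1.4 and 1.13]{Be}}]\label{thm:main}
In addition to the Assumption, suppose that $\Theta$ is an $\eta$-product or that $r<1/(k+1)$.
Then for every prime $p\nmid N$ we have, in $\Z\pow t$,
$$
F(t)\equiv F_p(t)F(t^\sigma)\pmod{p^{k+1}}.
$$
\end{theorem}

The proof in \cite{Be} studies the polynomial of degree $p+1$ whose roots are the conjugates of
$\Theta(\tau)/\Theta(p\tau)$. A congruence for symmetric functions shows that only its two highest
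coefficients survive modulo $p^{k+1}$, and that the leading one is $\pm1$ modulo $p$. The leading
coefficient is then either evaluated by a product identity for $\eta$ or inverted $p$-adically.

We need none of these steps. For an $\eta$-product we apply the Hecke operator to $1/\Theta$, as
in the example, and the congruence can be read off from the $q$-expansion
(Section~\ref{sec:eta}). In the language of \cite{Be}, we use only the sum of the roots. In the
other case $1/\Theta$ may have poles in $\HH$. We then apply the same operator to forms
$t^{-n}\Theta^{-j}$ without such poles and compare degrees (Section~\ref{sec:small}).
This also gives something for larger $r$.

\begin{theorem}\label{thm:extra}
Under the Assumption alone, $F(t)\equiv F_p(t)F(t^\sigma)\pmod p$ for every prime $p\nmid N$.
If $r\le1/2$, the congruence holds modulo $p^2$.
\end{theorem}

\begin{corollary}
Let $F(t)=\sum_{n\ge0}g_nt^n$, where
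$$
g_n=\binom{2n}{n}\sum_{m=0}^n\binom nm^2\binom{n+m}{m}\quad(N=5)
\qquad\text{or}\qquad
g_n=\binom{2n}{n}\sum_{m=0}^n\binom nm^3\quad(N=6).
$$
Then $F(t)\equiv F_p(t)F(t^\sigma)\pmod{p^2}$ for every prime $p\nmid N$.
\end{corollary}

\begin{proof}
These series have known parametrizations of weight $2$ for the full Atkin--Lehner extension of
$\Gamma_0(N)$, with $t\Theta^2=(\eta(\tau)\eta(5\tau))^4$ and
$t\Theta^2=(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau))^2$ respectively; see the tables in
\cite[Appendix C]{Be}. Each group has a single cusp. Hence $\Theta$ vanishes only at $P$, and $r=1/2$.
\end{proof}

In \cite[Remark 1.14]{Be} these two congruences are reported as experimental. The modulus cannot be
raised to $p^3$ in general. That would force $g_p\equiv g_1\pmod{p^3}$, whereas
$g_3-g_1=9\cdot326$ for the first sequence.

Numerical supercongruences arise when $t$ is specialized at a CM-point. In \cite{Be} this step also
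depends on the coefficients of the modular equation, so we show in Section~\ref{sec:CM} how to
deduce it from the statement of Theorem~\ref{thm:main}. Fix an embedding
$\overline\Q\hookrightarrow\overline\Q_p$.

\begin{theorem}[{cf.\ \cite[Theorems 1.7, 1.15 and 1.16]{Be}}]\label{thm:CM}
Suppose that the Assumption holds, that $p\nmid N$, and that
$F(t)\equiv F_p(t)F(t^\sigma)\pmod{p^s}$ with $1\le s\le k+1$. Let $w\in\Gamma$ be an Atkin--Lehner
matrix of determinant $e$, taken to be the identity if $e=1$. Let $\alpha\in\HH$ and $c,d\in\Z$ satisfy
$$
N|\alpha|^2\in\Z,\qquad \tfrac Ne(\alpha+\overline\alpha)\in\Z,\qquad N\mid c,\qquad e\mid d,
\qquad|c\alpha+d|^2=ep.
$$
If $c\alpha+d$ is a $p$-adic unit and $t(\alpha)$ is a $p$-adic integer, then modulo $p^s$
$$
F_p(t(\alpha))\equiv
\begin{cases}\chi(d)(c\alpha+d)&\text{if }k=1,\\
\chi(w)(c\alpha+d)^2/e&\text{if }k=2.\end{cases}
$$
\end{theorem}

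Many applications can be found in \cite{Be} and in the paper \cite{SY} of Z.-H.~Sun and Ye.
We do not revisit the further results of \cite{Be}, such as those on cusp values and on
congruences of Van Hamme type.

From \cite{Be} we keep the reduction to a degree bound, the description of the Hecke cosets, and
the idea of evaluating a conjugate of $\Theta(\tau)/\Theta(p\tau)$ at a CM-point. The closest use of
Hecke operators that we know is by Shvets \cite{Sh1,Sh2}, who credits part of the argument to
Beukers. He proves supercongruences for the coefficients of ${}_2F_1(1/3,1/3;1|27t)^3$ from the
relation $T_p\equiv U_p\pmod{p^4}$, applied to a form of weight $5$ divided by powers of a
Hauptmodul. Lemma~\ref{lem:hecke} below is the counterpart of that relation in negative weight.
The first assertion of Theorem~\ref{thm:extra} is the Lucas property, which Beukers, Tsai and Ye
\cite{BTY} obtained from Eisenstein series. For a class of factorial ratios, Pineda Montoya \cite{PM}
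has recently proved the congruence modulo $p^2$ and its analogues for longer truncations, by
$p$-adic interpolation.

\section{Hecke operators of negative weight}\label{sec:hecke}
From now on the Assumption holds and $p\nmid N$. Put
$$
h=\frac{F(t)}{F(t^\sigma)}=\frac{\Theta(q)}{\Theta(q^p)}\in1+t\Z\pow t.
$$
For $G\in\Z\pow t$ let $\deg_sG$ be the degree in $t$, possibly infinite, of $G$ modulo $p^s$.
Since $F(t^\sigma)=1+O(t^p)$, we have $h=F_p(t)+O(t^p)$. Therefore
\begin{equation}\label{eq:goal}
F(t)\equiv F_p(t)F(t^\sigma)\pmod{p^s}\quad\Longleftrightarrow\quad\deg_sh<p.
\end{equation}
Our polynomials will come from modular functions for $\Gamma$ with no pole other than $P$.
If such a function lies in $\Z\pow q$, then it lies in $\Z[t]$, and its degree is the order of the pole.

We recall some standard notation. For $f$ of weight $\kappa$ and $\gamma=\smat abcd$ of positive
determinant, put $f|\gamma=(\det\gamma)^{\kappa/2}(c\tau+d)^{-\kappa}f(\gamma\tau)$. For a cusp
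$\rho=\xi\infty$ with $\xi\in SL_2(\Z)$, let $\nu(f,\rho)$ be the least exponent of $q$ in $f|\xi$.
If $\gamma$ is an integer matrix of determinant $D>0$, then $\gamma\xi=\xi'\smat g*0{D/g}$, where
$\xi'\in SL_2(\Z)$ and $g$ is the gcd of the first column of $\gamma\xi$. Hence
\begin{equation}\label{eq:order}
\nu(f|\gamma,\rho)=\frac{g^2}{D}\,\nu(f,\gamma\rho).
\end{equation}

Let $R$ be the ring of integer matrices whose lower left entry is divisible by $N$. For $e\mid N$ with
$\gcd(e,N/e)=1$, let $I_e$ be the two-sided ideal of those matrices in $R$ whose diagonal entries are
divisible by $e$. Its elements of determinant $e$ are the \emph{Atkin--Lehner matrices}. An
\emph{Atkin--Lehner extension} is a group generated, modulo scalars, by $\Gamma_0(N)$ and some of these
matrices. Matrix multiplication gives $I_eI_e\subset eR$. So an Atkin--Lehner matrix normalizes $R$ and
has its square in $e\Gamma_0(N)$. In particular $\chi^2=1$ in both weights.

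Let $M$ be the set of matrices of determinant $p$ in $R$. The cosets $\Gamma_0(N)\backslash M$ have
the usual representatives
\begin{equation}\label{eq:reps}
\mat p001,\qquad\mat1b0p\quad(0\le b<p),
\end{equation}
and each $w\in\Gamma$ permutes the cosets by $\gamma\mapsto\gamma'=w^{-1}\gamma w$. For $\gamma\in M$
with lower right entry $d$, put $\psi(\gamma)=\chi(d)$ if $k=1$ and $\psi(\gamma)=1$ if $k=2$. This entry
is multiplicative modulo $N$ on $R$, so $\psi(\gamma')=\psi(\gamma)$.

Let $j\ge1$ and let $V_j$ be the set of modular forms for $\Gamma$ of weight $-jk$ and character $\chi^j$
which are holomorphic on $\HH$, are meromorphic at the cusps, and have integer coefficients at $\infty$.
For $f\in V_j$ we normalize the $p$-th Hecke operator by
$$
Tf=p^{jk/2}\sum_{\gamma\in\Gamma_0(N)\backslash M}\psi(\gamma)^jf|\gamma
=f(p\tau)\pm p^{jk}\sum_{b=0}^{p-1}f\Bigl(\frac{\tau+b}{p}\Bigr).
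$$

\begin{lemma}\label{lem:hecke}
If $f=\sum a_nq^n\in V_j$, then $Tf\in V_j$ and
$$
Tf=f(q^p)\pm p^{jk+1}\sum_na_{pn}q^n.
$$
\end{lemma}

\begin{proof}
Each term $\psi(\gamma)^jf|\gamma$ depends only on the coset of $\gamma$, is holomorphic on $\HH$ and is
meromorphic at the cusps. For $w\in\Gamma$ we have $f|\gamma w=f|w\gamma'=\chi(w)^jf|\gamma'$, so
$(Tf)|w=\chi(w)^jTf$. The expansion holds because $\sum_be^{2\pi inb/p}$ equals $p$ if $p\mid n$ and $0$
otherwise.
\end{proof}

\section{Eta-products}\label{sec:eta}

\begin{proof}[Proof of Theorem \ref{thm:main} when $\Theta$ is an $\eta$-product]
Since $\eta$ has no zeros in $\HH$, we have $1/\Theta\in V_1$. By Lemma~\ref{lem:hecke},
$$
S=\Theta\cdot T(1/\Theta)\in\Z\pow q
$$
is a modular function for $\Gamma$ without poles in $\HH$, and $S\equiv h\pmod{p^{k+1}}$.

Let $\rho=a/c$ be a cusp in lowest terms. Apply \eqref{eq:order} to the matrices $\smat m001$ and the form
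$\eta^{24}$, for which $\nu=1$ at every cusp. This gives Ligozat's formula \cite{Li},
$$
\nu(\Theta,\rho)=\sum_{m|N}e_m\frac{\gcd(m,c)^2}{24m}.
$$
A matrix $\gamma$ in \eqref{eq:reps} changes the denominator $c$ at most by a factor $p^{\pm1}$. As
$p\nmid N$, it follows that $\nu(\Theta,\gamma\rho)=\nu(\Theta,\rho)$. By \eqref{eq:order} we get
$\nu(\Theta|\gamma,\rho)\le p\,\nu(\Theta,\rho)$, and therefore
$$
\nu(S,\rho)\ge-(p-1)\,\nu(\Theta,\rho).
$$
So $S$ has no pole other than $P$, and it is a polynomial in $t$ of degree at most $(p-1)r<p$.
Now apply \eqref{eq:goal}.
\end{proof}

\section{Zeros of small order}\label{sec:small}
For general $\Theta$ we divide by a power of $t$, which moves the pole of $\Theta^{-j}$ from $P$ to $\infty$.
The Hecke operator leaves it there, because for $\gamma\in M$ and a cusp $\rho$,
\begin{equation}\label{eq:infty}
\gamma\rho\in\Gamma\infty\quad\Longrightarrow\quad\rho\in\Gamma\infty.
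\end{equation}
Indeed, $p\gamma^{-1}\in M$, and $M\Gamma\infty=\Gamma M\infty=\Gamma\infty$ since the matrices
\eqref{eq:reps} fix $\infty$. The division by $t$ introduces the factor
$$
u=\frac{t^p}{t^\sigma}\in1+p\,\Z\pow t,
$$
where we have used $t(q)^p\equiv t(q^p)\pmod p$.

\begin{proposition}\label{prop:degree}
For positive integers $j$ and $n$ with $n\ge jr$ we have $\deg_{jk+1}(u^nh^j)<np$.
\end{proposition}

\begin{proof}
The form $f=t^{-n}\Theta^{-j}$ is holomorphic at $P$ because $n\ge jr$. So $f\in V_j$, and $f$ has no poles
outside $\Gamma\infty$. By \eqref{eq:order} and \eqref{eq:infty} the same holds for $Tf$. By
Lemma~\ref{lem:hecke}, the modular function $t^{np}\,\Theta^j\,Tf$ lies in $\Z\pow q$ and is congruent to
$u^nh^j$ modulo $p^{jk+1}$. Its only possible pole is $P$, and the order of that pole is less than $np$
because $\Theta$ vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extra}, and of Theorem \ref{thm:main} when $r<1/(k+1)$]
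The congruence $(1-u)^{k+1}h\equiv0\pmod{p^{k+1}}$ expresses $h$ as an integer combination of
$uh,\dots,u^{k+1}h$. By Proposition~\ref{prop:degree}, $h$ is therefore a polynomial modulo $p^{k+1}$.
Writing its coefficients in base $p$ we obtain
$$
h\equiv A+pB+p^2C\pmod{p^{k+1}},\qquad A,B,C\in\Z[t],
$$
with $C=0$ if $k=1$. If $B=0$, replace $A,B$ by $A-p,1$. Then $A$ and $B$ are nonzero with leading
coefficients prime to $p$, and so is $C$ unless it vanishes. We bound the three degrees in turn, using
Proposition~\ref{prop:degree} with $n=1$.

First, $uh\equiv A\pmod p$. Hence $\deg A<p$.

Next suppose that $r\le1/2$, so that $uh$ and $uh^2$ both have $\deg_2<p$. From
$$
uh\,(h-A)\equiv p\,AB\pmod{p^2}
$$
we get $\deg(AB)<p+\deg A$, that is, $\deg B<p$. By \eqref{eq:goal} this proves Theorem~\ref{thm:extra},
and with it Theorem~\ref{thm:main} for $k=1$.

Finally suppose that $k=2$ and $r<1/3$. The number $12r$ is an integer: a cusp $P$ has $2r\in\Z$ because
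$\Theta^2$ has trivial character, and the stabilizer of a point of $\HH$, being a finite cyclic subgroup of
$PGL_2(\Q)$, has order $1,2,3,4$ or $6$. So $r\le1/4$, and $uh^2$, $uh^3$, $uh^4$ all have $\deg_5<p$. From
$$
uh^2\,(h-A)(h-A-pB)\equiv p^3A^2BC\pmod{p^4}
$$
we get $\deg(A^2BC)<p+2\deg A+\deg B$, that is, $\deg C<p$. Thus $\deg_3h<p$, and \eqref{eq:goal}
completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{CM-values}\label{sec:CM}
For $\gamma\in M$ put
$$
t_\gamma(\tau)=t(\gamma\tau),\qquad h_\gamma=p^{k/2}\psi(\gamma)\frac{\Theta}{\Theta|\gamma}.
$$
These functions depend only on the coset of $\gamma$, and the action of an element of $\Gamma$ on $\tau$
replaces $\gamma$ by its conjugate $\gamma'$. The first matrix in \eqref{eq:reps} gives $h_\gamma=h$.
The others give $h_\gamma=\pm p^k\Theta(\tau)/\Theta((\tau+b)/p)$.

Let $\zeta=e^{2\pi i/p}$. We call a family of functions $Y_\gamma$, indexed by the cosets, \emph{integral}
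if it is permuted by $\Gamma$ and each $Y_\gamma$ is holomorphic outside $\Gamma\infty$ with expansion in
$\Z[\zeta]((q^{1/p}))$. The elementary symmetric functions of such a family are polynomials in $1/t$. Their
coefficients lie in $\Z[\zeta]$, because $1/t\in q^{-1}+\Z\pow q$.

\begin{proof}[Proof of Theorem \ref{thm:CM}]
The matrix
$$
\mu=\mat{d+c(\alpha+\overline\alpha)}{-c|\alpha|^2}{c}{d}
$$
lies in $I_e$, has determinant $ep$ and fixes $\alpha$. Since $ew^{-1}\in I_e$ and $I_eI_e\subset eR$, the
matrix $\delta=w^{-1}\mu$ belongs to $M$. We have $t_\delta(\alpha)=t(\alpha)$, and $\Theta(\alpha)\ne0$
because $t(\alpha)$ is finite. From $\Theta|\delta=\chi(w)\,\Theta|\mu$ we find
$$
h_\delta(\alpha)=\psi(\delta)\chi(w)e^{-k/2}(c\alpha+d)^k.
$$
This is the right side of the asserted congruence. It is a $p$-adic unit, which we call $\vartheta$.

The number $t(\alpha)$ is a $p$-adic unit as well, by the classical argument for the integrality of singular
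moduli (see \cite[\S11]{Cox}). Namely, the family $1/t-1/t_\gamma$ is integral, and the expansion of its
product begins with $-q^{-2p}$. So the product is a polynomial in $1/t$ over $\Z[\zeta]$ with leading
coefficient $-1$. It vanishes at $\alpha$, and hence $1/t(\alpha)$ is an algebraic integer.

Now consider the family
$$
Y_\gamma=\frac{h_\gamma^2\,\bigl(h_\gamma-F_p(t)\bigr)}{p^s\,t^p\,t_\gamma^3}.
$$
As $r\le1$, both $1/t$ and $1/(t\Theta)$ are holomorphic outside $\Gamma\infty$. By \eqref{eq:infty} so are
$1/t_\gamma$ and $h_\gamma/t_\gamma$, and hence so is $Y_\gamma$. The expansion of the numerator is divisible
by $p^s$. For the first matrix in \eqref{eq:reps} this is the hypothesis $h\equiv F_p(t)\pmod{p^s}$. For the
others, $h_\gamma^2$ is divisible by $p^{2k}$ and $2k\ge s$. So the family is integral, and
$Y_\delta(\alpha)$ is a root of a monic polynomial over $\Z[\zeta,1/t(\alpha)]$. Thus
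$$
Y_\delta(\alpha)=\frac{\vartheta^2}{t(\alpha)^{p+3}}\cdot\frac{\vartheta-F_p(t(\alpha))}{p^s}
$$
is an algebraic integer. The first factor is a $p$-adic unit, so
$F_p(t(\alpha))\equiv\vartheta\pmod{p^s}$.
\end{proof}

\end{document}
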